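\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}
\title[Boundary gradient estimates for arbitrary stiffness]{Optimal boundary gradient estimates for Lam\'e systems with an inclusion of arbitrary stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

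\begin{abstract}
We study the Lam\'e system with an elastic inclusion at distance $\ep$ from the boundary of the matrix. In every dimension $d\ge3$ and for all admissible Lam\'e constants $(\lambda_1,\mu_1)$ of the inclusion, we determine the optimal gradient bound in each phase, up to constants independent of $\ep$, $\lambda_1$ and $\mu_1$. In dimension two we do the same for a range containing all plane strain materials. The bound in the matrix is the one for a rigid inclusion, with $\sqrt\ep$ replaced by $\sqrt\ep+(1+\mu_1)^{-1}$. We also characterize the boundary data for which this rate is attained.
\end{abstract}
\maketitle

\section{Introduction and main results}

A stiff fiber lying near the surface of a composite can produce very large stresses in the thin layer of matrix beneath it. Bao, Ju and Li \cite{BJL} studied this effect for a perfectly rigid inclusion at distance $\ep$ from the boundary. They obtained the blow-up rates $\ep^{-1/2}$ for $d=2$, $(\ep|\log\ep|)^{-1}$ for $d=3$ and $\ep^{-1}$ for $d\ge4$. An inclusion of finite stiffness, however, yields under these stresses once the layer is thin enough. In this paper we find the optimal estimate as a function of both the distance and the Lam\'e constants of the inclusion. The upper bound of \cite{BJL} is one endpoint of the result.

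Let $D_1^*\subset D\subset\R^d$, $d\ge2$, be bounded domains with connected $C^{2,\gamma}$ boundaries, $0<\gamma<1$, such that $\partial D\cap\partial D_1^*=\{0\}$. Suppose that near the origin $D=\{x_d>h(x')\}$ and $D_1^*=\{x_d>h_1(x')\}$, where
\begin{equation}\label{geom}
h(0')=h_1(0')=0,\quad \nabla h(0')=\nabla h_1(0')=0,\quad \nabla^2(h_1-h)(0')>0 .
\end{equation}
No other convexity is required. For $0<\ep\le\ep_0$, where $\ep_0$ is small and depends only on the domains, put
$$D_1=D_1^*+\ep e_d,\qquad \Omega=D\setminus\overline{D_1},\qquad \Omega^*=D\setminus\overline{D_1^*}.$$
The matrix $\Omega$ and the inclusion $D_1$ have the elasticity tensors
$$\bC^0A=\lambda(\operatorname{tr}A)I+\mu(A+A^T),\qquad \bC^1A=\lambda_1(\operatorname{tr}A)I+\mu_1(A+A^T).$$
With $e(u)=\frac12(\nabla u+\nabla u^T)$, let $u\in H^1(D;\R^d)$ solve
\begin{equation}\label{lame}
\begin{cases}
\nabla\cdot\big((\chi_\Omega\bC^0+\chi_{D_1}\bC^1)e(u)\big)=0&\text{in }D,\\
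u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
We assume the ellipticity conditions
\begin{equation}\label{ell}
\mu>0,\quad d\lambda+2\mu>0,\quad \mu_1>0,\quad d\lambda_1+2\mu_1>0,
\end{equation}
and, for some fixed $\delta_0>0$,
\begin{equation}\label{plane}
\lambda_1+\mu_1\ge\delta_0\mu_1\qquad\text{if }d=2 .
\end{equation}
Every three-dimensional material in plane strain satisfies \eqref{plane} with $\delta_0=1/3$.

A constant $C$ is called \emph{universal} if it depends only on $d,\gamma,\lambda,\mu,\delta_0,D$ and $D_1^*$. In particular it is independent of $\ep$, $\lambda_1$ and $\mu_1$. We write $a\simeq b$ if $a/C\le b\le Ca$. Set
$$\ell=\sqrt\ep+\frac1{1+\mu_1},\qquad
\rho=\begin{cases}\ell,&d=2,\\ 1/\log(2+\ell^{-1}),&d=3,\\ 1,&d\ge4.\end{cases}$$

\begin{theorem}[Upper bound]\label{thm1}
Assume \eqref{geom}, \eqref{ell} and \eqref{plane}, and let $\varphi\in C^{1,\gamma}(\partial D;\R^d)$. Then, with a universal constant $C$,
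\begin{align}
|\nabla u(x)|&\le C\,\frac{\rho+|x|}{(\ell+|x|)^2}\,\|\varphi\|_{C^{1,\gamma}(\partial D)},&&x\in\Omega,\label{up1}\\
|\nabla u(x)|&\le C\Big(1+\frac{\rho}{(1+\mu_1)\ell^2}\Big)\|\varphi\|_{C^{1,\gamma}(\partial D)},&&x\in D_1.\label{up2}
\end{align}
\end{theorem}

Thus blow-up requires $\ell\to0$. To decide when the rate $\rho/\ell^2$ is attained, consider any sequence of admissible parameters with
\begin{equation}\label{seq}
\ep\to0,\qquad\mu_1\to\infty,\qquad \lambda_1+\tfrac2d\mu_1\to K\in[0,\infty].
\end{equation}
No relation between the speeds is imposed. If $d=2$, then $K=\infty$. Let $u^*$ be the minimizer of
$$\int_{\Omega^*}(\bC^0e(v),e(v))+K\int_{D_1^*}(\dv v)^2$$
among all $v\in H^1(D;\R^d)$ with $v=\varphi$ on $\partial D$ and $e(v)=\frac1d(\dv v)I$ in $D_1^*$. For $K=\infty$ the second integral is dropped and the constraint is $e(v)=0$ in $D_1^*$. In $D_1^*$ the function $u^*$ coincides with a polynomial $\psi^*$, which is a rigid displacement if $K=\infty$.

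Let $\partial_\nu u=(\bC^0e(u))n$ be the traction on the matrix side, where $n$ is the outer normal of the inclusion. Put
$$F^*=\mathrm{p.v.}\int_{\partial D_1^*}\partial_\nu u^*\qquad(d=2,3);$$
see Lemma \ref{limit} for the existence of this principal value at the origin. The \emph{blow-up factor} is the linear map
$$\cB[\varphi]=\begin{cases}
\big(F^*,\ \partial_{x_1}(\psi^*-\varphi)(0)\big),&d=2,\\
F^*,&d=3,\\
\psi^*(0)-\varphi(0),&d\ge4 .
\end{cases}$$

\begin{theorem}[Lower bound]\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, along every sequence \eqref{seq},
$$\frac1C|\cB[\varphi]|\le\liminf\frac{\ell^2}{\rho}\|\nabla u\|_{L^\infty(\Omega)}\le\limsup\frac{\ell^2}{\rho}\|\nabla u\|_{L^\infty(\Omega)}\le C|\cB[\varphi]|,$$
where $C$ is universal. Moreover, $\cB$ does not vanish identically.
\end{theorem}

\begin{corollary}\label{cor}
For all $0<\ep\le\ep_0$ and all $(\lambda_1,\mu_1)$ satisfying \eqref{ell} and \eqref{plane},
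$$\sup_{\|\varphi\|_{C^{1,\gamma}}\le1}\|\nabla u\|_{L^\infty(\Omega)}\simeq\frac\rho{\ell^2},\qquad
\sup_{\|\varphi\|_{C^{1,\gamma}}\le1}\|\nabla u\|_{L^\infty(D_1)}\simeq1+\frac\rho{(1+\mu_1)\ell^2}.$$
\end{corollary}

\begin{remark}
The rigid rates are reached exactly when $\mu_1$ is at least of order $\ep^{-1/2}$. For $2\le\mu_1\le\ep^{-1/2}$ the optimal bound in the matrix is $\mu_1$ if $d=2$, $\mu_1^2/\log\mu_1$ if $d=3$, and $\mu_1^2$ if $d\ge4$. For $d\ge3$ the bulk modulus has no influence on the rate, and the gradient can also blow up \emph{inside} the inclusion. For example, if $d=3$ and $\mu_1=\ep^{-1/2}$, the rate there is $(\sqrt\ep|\log\ep|)^{-1}$. This cannot be seen in the rigid model.
\end{remark}

\begin{remark}
Fix $\ep$ and let $\lambda_1=\mu_1\to\infty$. Then $u$ converges to the solution with a rigid inclusion in $H^1(D)$ (see \cite[Appendix]{BLL}), and in $C^1(\overline\Omega)$ by Lemma \ref{std}(iv). Hence Theorem \ref{thm1} gives the estimates of \cite[Theorem 1.1]{BJL}. By a diagonal argument, Theorem \ref{thm2} with $K=\infty$ holds for rigid inclusions too. It gives a necessary and sufficient condition for the maximum of $|\nabla u|$ to have the full rate, whereas \cite[Theorem 1.2]{BJL} concerns sufficient conditions for blow-up on the shortest segment.
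\end{remark}

\begin{remark}
The only parameters allowed by \eqref{ell} that we do not treat uniformly are those with $d=2$ and $(\lambda_1+\mu_1)/\mu_1\to0$. The trace-free Korn inequality, on which our proof relies, fails in the plane, and we make no claim in that limit.
\end{remark}

The paper is arranged as follows. Section \ref{s2} reduces Theorem \ref{thm1} to a local pointwise estimate, Theorem \ref{local}, and to bounds for averages, Proposition \ref{aver}. These are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}. We close this introduction with an account of earlier work.

Motivated by the computations in \cite{BASL}, Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} proved gradient bounds independent of the distance between inclusions when the coefficients are fixed. The question of how such bounds depend on the coefficients was raised in \cite{LV}. For two rigid inclusions see Bao, Li and Li \cite{BLL,BLL2} and Kang and Yu \cite{KY}. The boundary estimates of \cite{BJL} were extended to $m$-convex inclusions by Li and Zhao \cite{LZ} and to $C^{1,\alpha}$ inclusions by Chen, Hao and Xu \cite{CHX}. Miao and Zhao \cite{MZ} and Zhao and Hao \cite{ZH} obtained asymptotic formulas in terms of blow-up factor matrices. All of these boundary results concern rigid inclusions.

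For finite contrast, sharp bounds are known for the scalar equation and disks; see Ammari, Kang, Lee, Lee and Lim \cite{AKLLL}, who include a disk near the boundary, and Dong and Li \cite{DL}. For conducting spheres, the competition between $\sqrt\ep$ and the inverse contrast, and the logarithm of the contrast, already appear in the formal analysis of Batchelor and O'Brien \cite{BO}. In elasticity the closest work we know is that of Li and Zhang \cite{LZh} on two interior inclusions. For two disks with large shear and bulk contrasts $k_{\rm sh},k_{\rm vol}$, they bound the gradient in the gap by $C(\sqrt\ep+|x'|+k_{\rm sh}^{-1}+k_{\rm vol}^{-1})^{-1}$, using bipolar coordinates. In three dimensions they recover the rigid bound, away from the interfaces, when both contrasts are at least of order $\ep^{-3/2}$. Our configuration is different, and our results cover general shapes, all dimensions and the whole transition from soft to rigid. Further references are in the survey \cite{DY}. The alternative between a flux and a jump in the definition of $\cB$ has a scalar counterpart, described in \cite[Section 2.3]{DY}.

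We borrow three devices. The energy iteration in the gap comes from \cite{LLBY,BLL,BJL}. Summing differences of comparison solutions over dyadic scales follows Wang \cite{W}. Stopping such an argument at a microscopic scale is the idea of Avellaneda and Lin \cite{AL}.

\section{Outline of the proof of Theorem \ref{thm1} (Upper bound)}\label{s2}

Write $k=\mu_1$ and $\delta(x')=\ep+h_1(x')-h(x')$. The layer acts on the inclusion like a bed of springs of stiffness $1/\delta$. At a length scale $s$, the inclusion is therefore almost traction-free if $s\ll k\delta$ and almost clamped if $s\gg k\delta$. We compare $u$ with traction-free solutions at scales above $\ell$. Where $(1+k)\sqrt\delta\le1$, we then compare it with clamped solutions down to the scale $(1+k)\delta$. The remaining scales are handled by Schauder estimates.

Fix a small universal $R_0$ such that the graph representations hold for $|x'|,|x_d|<10R_0$, with $\delta(x')\simeq\ep+|x'|^2$. Let $\ep_0\le R_0^2$. Define
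\begin{align*}
\Omega_s(z')&=\{|x'-z'|<s,\ h(x')<x_d<\ep+h_1(x')\},\\
\Gamma_s(z')&=\{|x'-z'|<s,\ x_d=\ep+h_1(x')\},\\
Q_s(z')&=\{|x'-z'|<s,\ 0<x_d-\ep-h_1(x')<s\}\subset D_1 .
\end{align*}
The center is $0'$ unless another one is specified. In integrals with respect to $dx'$, functions are evaluated on $\Gamma=\Gamma_{5R_0}$. If $E$ is one of these sets or a ball, of radius $s$, we write
$$\av f_E=\Big(\frac1{|E|}\int_E|f|^2\Big)^{1/2},\qquad |f|_{\gamma;E}=\sup_E|f|+s^\gamma[f]_{C^\gamma(E)} .$$

By linearity we assume $\varphi(0)=0$ and $\|\varphi\|_{C^{1,\gamma}}\le1$. Extend $\varphi$ to $\Phi\in C^{1,\gamma}(\overline D)$, with norm at most $C$, so that $\Phi(x)=\varphi(x',h(x'))$ for $|x'|,|x_d|<8R_0$. Put
$$w=u-\Phi\in H_0^1(D).$$
For $|z'|\le R_0$ let $r=r(z')=\min\{(\ell+|z'|)/16,R_0\}\simeq\ell+|z'|$ and
$$\cE(z')=\av w_{Q_r(z')}+r\av{\nabla w}_{Q_r(z')}+r|\nabla\Phi|_{\gamma;Q_r(z')}+\Big(r^{3-d}\int_{\Omega_r(z')}|\nabla w|^2\Big)^{1/2}.$$

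\begin{theorem}\label{local}
For $|z'|\le R_0$ and $x=(z',x_d)$,
\begin{align}
|\nabla u(x)|&\le Cr^{-2}\cE(z')&&\text{if }x\in\Omega_r(z'),\label{loc1}\\
|\nabla u(x)|&\le C\av{\nabla u}_{Q_r(z')}+\frac{C\cE(z')}{(1+k)r^2}&&\text{if }x\in Q_{r/2}(z').\label{loc2}
\end{align}
\end{theorem}

\begin{prop}\label{aver}
We have
\begin{gather}
\|u\|_{H^1(D)}^2+\int_{D_1}(\bC^1e(u),e(u))\le C,\label{en}\\
\cE(z')\le C(\rho+r(z'))\quad\text{for }|z'|\le R_0,\label{av1}\\
\av{\nabla u}_{D_1\cap B_s(0)}\le C\Big(1+\frac\rho{(1+k)\ell^2}\Big)\quad\text{for }s\ge\ell.\label{av2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Outside a fixed neighborhood of the origin, $|\nabla u|\le C$ by \eqref{en}, Lemma \ref{std} below and the Schauder estimates for the matrix. In the gap, \eqref{up1} follows from \eqref{loc1} and \eqref{av1}, because $\ell\le C\rho$. Let $x=(z',x_d)\in D_1$ be near the origin. If $x\in Q_{r/2}(z')$, then \eqref{up2} follows from \eqref{loc2}, \eqref{av1} and \eqref{av2}. Otherwise $\operatorname{dist}(x,\partial D_1)\simeq\ell+|x|$, and we use \eqref{av2} and the interior estimate.
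\end{proof}

We finish this section by collecting the standard tools, in a form uniform in the parameters.

\subsection*{The layer}
If $v\in H^1(\Omega)$ vanishes on $\partial D$, then for almost every $|x'|<5R_0$
\begin{equation}\label{poin}
\delta^{-2}\int_h^{\ep+h_1}|v|^2dx_d+\delta^{-1}|v(x',\ep+h_1)|^2\le2\int_h^{\ep+h_1}|\partial_dv|^2dx_d .
\end{equation}
Moreover,
\begin{equation}\label{korn0}
\int_\Omega|\nabla v|^2\le C\int_\Omega|e(v)|^2 .
\end{equation}
To see this, apply Korn's inequality on $\Omega\setminus\Omega_{R_0}$ and on a boundedly overlapping family of cells $\Omega_{\delta(z')}(z')$. After scaling, each cell is a small perturbation of a unit cylinder, and $v$ vanishes on its base.

Let $\bar v=1$ in $D_1$, $\bar v=0$ on $\partial D$, and $\bar v=(x_d-h(x'))/\delta(x')$ in $\Omega_{5R_0}$. We choose $\bar v$ so that, away from the origin, it is uniformly Lipschitz and converges in $H^1$ as $\ep\to0$ to the corresponding function $\bar v^*$ for $\ep=0$. Let $v^\flat(x)=v(x',2\ep+2h_1(x')-x_d)$ denote reflection in $\Gamma$. If $E$ is the part of the layer over a set $E'\subset\R^{d-1}$ and $E^\flat$ is its mirror image, then
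\begin{equation}\label{ext}
\int_E|\nabla(\bar vv^\flat)|^2\le C\int_{E^\flat}|\nabla v|^2+C\int_{E'}\frac{|v|^2}\delta\,dx',\qquad v\in H^1(D_1).
\end{equation}

\subsection*{The inclusion}
Put
$$\Lambda=\lambda_1/\mu_1,\qquad p(v)=\Lambda\dv v,\qquad\Sigma(v)=2e(v)+p(v)I=k^{-1}\bC^1e(v).$$
For $\zeta\in H^1(\Omega)$ vanishing on $\partial D$, the quantity
$$\cT(\zeta)=\int_\Omega(\bC^0e(u),e(\zeta))=-\int_{\partial D_1}\partial_\nu u\cdot\zeta$$
depends only on the trace of $\zeta$ on $\partial D_1$. By \eqref{lame},
\begin{equation}\label{weak}
k\int_{D_1}(\Sigma(u),e(\zeta))+\cT(\zeta)=0,\qquad\zeta\in H^1(D_1).
\end{equation}

Let $e^\circ(v)$ be the trace-free part of $e(v)$ if $d\ge3$, and $e^\circ(v)=e(v)$ if $d=2$. The kernel $\Psi$ of $e^\circ$ is a finite-dimensional space of polynomials. On a bounded Lipschitz domain, $\inf_{\psi\in\Psi}\|v-\psi\|_{H^1}\le C\|e^\circ(v)\|_{L^2}$; for $d\ge3$ this is the trace-free Korn inequality, see \cite{Da}. The rescaled sets $Q_s$ are small $C^1$ perturbations of one cylinder. Hence, using \eqref{ell} and \eqref{plane} for the first inequality,
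\begin{equation}\label{korn1}
|e^\circ(v)|^2\le C(\Sigma(v),e(v)),\qquad
\int_{Q_s}|\nabla v|^2\le C\int_{Q_s}|e^\circ(v)|^2\ \text{ if }v=0\text{ on }\partial Q_s\setminus\Gamma_s .
\end{equation}

Suppose that $\dv\Sigma(v)=0$ in $E=Q_s$ or $E=D_1$, and let $\bar p$ be the mean of $p(v)$. Since $\nabla p(v)=-2\dv e(v)$, the Ne\v cas inequality $\|p-\bar p\|_{L^2}\le C\|\nabla p\|_{H^{-1}}$ gives
\begin{equation}\label{nec}
\av{p(v)-\bar p}_E\le C\av{\nabla v}_E .
\end{equation}
Let $\chi$ vanish on $\partial Q_s\setminus\Gamma_s$, with $|\nabla\chi|\le C/s$ and $\int\chi\,dx'\ge s^{d-1}/C$. As $\int_{Q_s}\partial_d\chi=-\int\chi\,dx'$, it follows from \eqref{nec} that
\begin{equation}\label{press}
\av{\Sigma(v)}_{Q_s}\le C\av{\nabla v}_{Q_s}+Cs^{1-d}\Big|\int_{Q_s}(\Sigma(v),e(\chi e_d))\Big| .
\end{equation}
We also have
\begin{equation}\label{dir}
\|\nabla v\|_{L^2(E)}\le C\|\nabla f\|_{L^2(E)}\qquad\text{if }v-f\in H^1_0(E).
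\end{equation}
Indeed, test with $v-f$. For $\Lambda\le1$ use Korn's inequality. For $\Lambda\ge1$ first replace $p(v)$ by $p(v)-\bar p$, and use \eqref{nec} and $\int(p(v)-\bar p)\dv v\ge0$.

\begin{lemma}\label{std}
The following hold with universal constants, for any center. In (i) and (ii), $\dv\Sigma(v)=0$ in $Q_{2s}$.
\begin{itemize}
\item[(i)] $|\nabla v|_{\gamma;Q_s}\le C\av{\nabla v}_{Q_{2s}}+C|\Sigma(v)n|_{\gamma;\Gamma_{2s}}$.
\item[(ii)] If $f\in C^{1,\gamma}(\overline{Q_{2s}})$ and $v=f$ on $\Gamma_{2s}$, then
$$|\nabla v|_{\gamma;Q_s}+\osc_{Q_s}p(v)\le Cs^{-1}\av{v-f}_{Q_{2s}}+C|\nabla f|_{\gamma;Q_{2s}} .$$
The corresponding interior estimate holds on balls, with any constant $f$.
\item[(iii)] For $f\in H^1(Q_{2s})$ there is $\xi\in H^1(Q_s)$ with $\dv\Sigma(\xi)=0$, $\xi=f$ on $\Gamma_s$ and $\av\xi_{Q_s}\le C\av f_{\Gamma_{2s}}$.
\item[(iv)] If $y\in\partial D_1$, $s\le R_0$ and $B_{2s}(y)\subset D$, then
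$$|\nabla u|_{\gamma;B_s(y)\cap\Omega}+|\nabla u|_{\gamma;B_s(y)\cap D_1}\le C\av{\nabla u}_{B_{2s}(y)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
For fixed coefficients these are classical, so we only explain the uniformity. Scale to $s=1$. For $\Lambda\le1$ the coefficients of $\Sigma$ range over a bounded set, on whose closure \eqref{korn1} holds. For $\Lambda\ge1$ treat $q=p(v)-\bar p$ as a further unknown:
$$2\dv e(v)+\nabla q=0,\qquad\dv v-\Lambda^{-1}q=\text{the mean of }\dv v .$$
This system is elliptic in the sense of Douglis and Nirenberg for $\Lambda^{-1}\in[0,1]$. In (iv), flatten the interface, reflect one side, and divide the traction condition by $1+k$, so that $k$ ranges over the compact interval $[0,\infty]$. The constant $\bar p$ in (i), and $k\bar p/(1+k)$ in (iv), becomes a boundary datum. It is bounded by the right-hand side, by the argument for \eqref{press}.

The complementing condition holds at every point of these compact parameter sets. Indeed, for an exponentially decaying solution of the homogeneous half-space problem, the energy identity gives $e=0$ in the matrix and $e^\circ=0$ in the inclusion. Thus the displacement vanishes, and then so does $q$. At $k=0$ and $k=\infty$ the transmission problem splits into a traction problem followed by a Dirichlet problem, and the same argument applies to each. Therefore the $C^{2,\gamma}$ and $H^2$ estimates of \cite[Sections 9 and 10]{ADN} hold with uniform constants. Together with \eqref{nec}, this gives (iv).

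The $C^{1,\gamma}$ versions (i) and (ii) follow by Campanato's perturbation argument, as in \cite{GM}. Its other inputs are the energy and Caccioppoli inequalities. These are uniform by \eqref{korn1}--\eqref{dir}; in the Dirichlet and interior Caccioppoli inequalities with cutoff $\eta$, one subtracts from $p(v)$ its mean with weight $\eta^2$.

For (iii), take a uniformly $C^2$ domain $E$ with $Q_1\subset E\subset Q_2$ and $\Gamma_{3/2}\subset\partial E$. Let $\xi$ solve the Dirichlet problem in $E$ with data $f$, cut off outside $\Gamma_1$ so as to be supported in $\Gamma_{3/2}$. For $\phi\in H^2\cap H_0^1(E)$ the function $p(\phi)$ has mean zero, so the preceding estimates give $\|\Sigma(\phi)\|_{H^1}\le C\|\dv\Sigma(\phi)\|_{L^2}$. The identity $\int_E\xi\cdot\dv\Sigma(\phi)=\int_{\partial E}\xi\cdot\Sigma(\phi)n$ now yields (iii).
\end{proof}

\section{Proof of Theorem \ref{local} and estimates at small scales}\label{s3}

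Fix $z'$. In this section sets are centered at $z'$ unless stated otherwise, and
$$\bar\delta=\delta(z'),\qquad\bar k=1+k,\qquad s_0=\tfrac12(\sqrt\ep+|z'|)\simeq\bar\delta^{1/2}.$$
Thus $r\simeq\bar\delta^{1/2}+1/\bar k$. For $|x'-z'|\le s_0$ we have $\delta(x')\simeq\bar\delta$ and $|\nabla h|+|\nabla h_1|\le C\bar\delta^{1/2}$. The normalization of $\varphi$ is not used here.

\begin{lemma}\label{layer}
Let $t\ge\bar\delta$ and $|y'-z'|+2t\le s_0$. Then, with all sets centered at $y'$,
$$|\nabla w|_{\gamma;\Omega_t}\le\frac C{\bar\delta}\Big(\av w_{Q_{2t}}+t|\nabla w|_{\gamma;Q_{2t}}+t|\nabla\Phi|_{\gamma;Q_{2t}}\Big)+C\av{\nabla w}_{\Omega_{2t}} .$$
\end{lemma}

\begin{proof}
Denote the right-hand side, with $C=1$, by $N$. Let $f(x')$ be the trace of $w$ on $\Gamma$, and write
$$\nabla(\bar vf+\Phi)=A(x')+A_1(x),\qquad A=\delta^{-1}f\otimes e_d .$$
Since $t\le C\bar\delta^{1/2}$, direct differentiation gives $|A|+t|\nabla A|\le CN$, and $|A_1|_{\gamma}\le CN\bar\delta/t$ on each cell of radius $\bar\delta$.

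The function $W=w-\bar vf$ vanishes on both faces of the layer, and $\av{\nabla W}_{\Omega_{2t}}\le CN$. For $|x_0'-y'|<t$ it solves
$$\dv\bC^0e(W)=-\dv\bC^0F,\qquad F=A-A(x_0')+A_1,$$
where $|F|\le CN(\bar\delta+|x'-x_0'|)/t$. By Caccioppoli's inequality and \eqref{poin}, there is a universal $C_1$ such that
$$\int_{\Omega_\sigma(x_0')}|\nabla W|^2\le\frac14\int_{\Omega_{\sigma+C_1\bar\delta}(x_0')}|\nabla W|^2+C\int_{\Omega_{\sigma+C_1\bar\delta}(x_0')}|F|^2$$
whenever $\sigma+C_1\bar\delta\le t$. Iterating from $\sigma=\bar\delta$ gives
$$\av{\nabla W}_{\Omega_{\bar\delta}(x_0')}\le CN\bar\delta/t+CNe^{-t/(C\bar\delta)}\le CN\bar\delta/t .$$
By the Schauder estimate on this cell, $|\nabla w-A|_{\gamma;\Omega_{\bar\delta/2}(x_0')}\le CN\bar\delta/t$. As $x_0'$ is arbitrary, $|\nabla w-A|_{\gamma;\Omega_t}\le CN(\bar\delta/t)^{1-\gamma}$. The lemma follows.
\end{proof}

\begin{lemma}\label{small}
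Let $s\le s_0$ and $\bar\delta/C_0\le s\le C_0\bar k\bar\delta$, where $C_0$ is universal. Then
$$|\nabla w|_{\gamma;Q_{s/32}}+\frac{\bar\delta}s|\nabla w|_{\gamma;\Omega_{s/32}}\le CG_0,$$
where $G_0=s^{-1}\av w_{Q_s}+\av{\nabla w}_{Q_s}+|\nabla\Phi|_{\gamma;Q_s}+(\bar\delta/s)\av{\nabla w}_{\Omega_s}$.
\end{lemma}

\begin{proof}
If $s\le\max\{64,2C_0\}\bar\delta$, apply Lemma \ref{std}(iv) and the interior and Dirichlet estimates on balls of radius $\bar\delta/C$. Otherwise $k\ge1$. Put $t_j=2^{-j}s$ and
$$a_j=\sup\big\{|\nabla w|_{\gamma;Q_{t_j}(y')}:\ |y'-z'|\le s-8t_j\big\},\qquad4\le j\le J,$$
where $J$ is the last index with $t_J\ge\bar\delta$. The estimates on balls of radius $\bar\delta/C$ give $a_J\le C2^{Jd}G_0$.

Let $j<J$. On $\Gamma$ we have $\Sigma(u)n=k^{-1}\partial_\nu u$. Apply Lemma \ref{std}(i) on $Q_{2t_j}(y')$, and bound the traction by Lemma \ref{layer} with $t=2t_j$. Covering $Q_{4t_j}(y')$ by sets $Q_{t_{j+1}}(y'')$ and interior balls shows that $|\nabla w|_{\gamma;Q_{4t_j}(y')}\le Ca_{j+1}+C2^{jd}G_0$. Since $t_j/(k\bar\delta)\le C2^{-j}$, we obtain
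$$a_j\le C2^{jd}G_0+C2^{-j}a_{j+1}.$$
Hence $a_4\le CG_0\sum_jC^j2^{jd}2^{-j(j-1)/2}\le CG_0$. Lemma \ref{layer} with $t=s/32$ gives the bound in the layer.
\end{proof}

The next lemma treats the scales at which the inclusion is almost clamped.

\begin{lemma}\label{clamp}
Suppose that $\bar k\bar\delta^{1/2}\le1$. Then, for $\min\{\bar k\bar\delta,r\}\le s\le r$,
$$s^{-1}\av w_{Q_s}+\av{\nabla w}_{Q_s}+\Big(\frac1{\bar ks^d}\int_{\Omega_s}|\nabla w|^2\Big)^{1/2}\le\frac{C\cE(z')}r .$$
\end{lemma}

\begin{proof}
Here $r\simeq1/\bar k$. By homogeneity assume $\cE(z')=r$. Let $\bar p$ be the mean of $p(u)$ over $Q_r$, and $q=p(u)-\bar p$. Choose $\chi$ in \eqref{press} supported where $|x'|\ge r/4$, so that $\delta\simeq r^2$ there. Then \eqref{ext} gives $|\cT(\chi e_d)|\le Cr^{d-2}$, and \eqref{weak} and \eqref{press} give $|k\bar p|\le C\bar k$. For $\zeta\in H_0^1(D)$,
\begin{equation}\label{weak2}
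k\int_{D_1}(2e(u)+qI,e(\zeta))+\int_\Omega(\bC^0e(u)-k\bar pI,e(\zeta))=0 .
\end{equation}
Define
\begin{gather*}
G_1(s)=\av{\nabla w}_{Q_s}+\Big(\frac1{\bar ks^d}\int_{\Omega_s}|\nabla w|^2\Big)^{1/2},\qquad\tau(s)=\Big(\frac{\bar k(\bar\delta+s^2)}s\Big)^{1/2},\\
G(s)=1+s^{-1}\av w_{Q_s}+\av q_{Q_s}+G_1(s).
\end{gather*}
By \eqref{nec}, $G(r)\le C$. Let $\theta\le1/8$ be a power of $1/2$, to be fixed, and consider the radii $s=2^{-j}r$ in $[\bar k\bar\delta/\theta,\theta r]$. If there are none, the conclusion follows from $G(r)\le C$. Summing over these radii,
\begin{equation}\label{tau}
\sum_s\tau(s)\le C\theta^{1/2}.
\end{equation}
Note that $\delta(x')\le C(\bar\delta+s^2)$ for $|x'-z'|\le4s$.

\textbf{STEP 1.} We show that, with $b(s)=1+s^{-1}\av w_{Q_{4s}}+\tau(s)G(4s)\le CG(4s)$,
\begin{equation}\label{cacc}
G_1(s)\le CG(4s)^{3/4}b(s)^{1/4}.
\end{equation}
For $t\in\{s,2s\}$ let $\eta$ be a cutoff equal to $1$ on $Q_t\cup\Omega_t$, vanishing outside the closure of $Q_{2t}\cup\Omega_{2t}$, with $|\nabla\eta|\le C/s$. We have $q=\Lambda(\dv u-d_0)$ for a constant $|d_0|\le C$. Considering $\Lambda\ge0$ and $-1<\Lambda<0$ separately, we find
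$$2|e(u)|^2+q\dv u\ge C^{-1}|e^\circ(u)|^2-C(|q|+|\nabla u|).$$
Thus \eqref{korn1}, applied to $\eta w$, gives
\begin{equation}\label{c1}
\int_{D_1}(2e(u)+qI,e(\eta^2w))\ge\frac1C\int_{Q_t}|\nabla w|^2-Cs^dG(4s)b(s).
\end{equation}
By \eqref{korn0} and \eqref{poin},
\begin{align*}
\int_\Omega(\bC^0e(u)-k\bar pI,e(\eta^2w))&\ge\frac1C\int_{\Omega_t}|\nabla w|^2-\frac C{s^2}\int_{\Omega_{4s}}|w|^2-C\bar k^2|\Omega_{4s}|\\
&\ge\frac1C\int_{\Omega_t}|\nabla w|^2-C\bar ks^d\tau(s)^2G(4s)^2 .
\end{align*}
Taking $t=2s$ and $\zeta=\eta^2w$ in \eqref{weak2}, we get
\begin{equation}\label{c2}
\frac k{\bar k}\av{\nabla w}_{Q_{2s}}^2+\frac1{\bar ks^d}\int_{\Omega_{2s}}|\nabla w|^2\le CG(4s)b(s).
\end{equation}
This proves \eqref{cacc} if $k\ge1$.

If $k<1$, take $t=s$. Let $w^\flat$ be the reflection into $D_1$ of $w|_\Omega$, extended by zero below $\partial D$. Since $\eta^2(w-w^\flat)\in H_0^1(D_1)$, we may replace $w$ by $w^\flat$ on the left of \eqref{c1}. By \eqref{c2} and \eqref{poin}, that side is at most $Cs^dG(4s)^{3/2}b(s)^{1/2}$. So \eqref{cacc} holds in this case too.

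\textbf{STEP 2.} Let $\overline G$ be the supremum of $G$ over $[\bar k\bar\delta/\theta,r]$. By \eqref{poin}, $\av w_{\Gamma_{2s}}\le Cs\tau(s)\overline G$. Let $\xi_s$ be given by Lemma \ref{std}(iii) with $f=w$. Then
$$\av{\xi_s}_{Q_s}\le Cs\tau(s)\overline G,$$
and $U_s=u-\xi_s$ solves $\dv\Sigma(U_s)=0$ in $Q_s$ with $U_s=\Phi$ on $\Gamma_s$. Let $x_s$ be the point over $z'$ at height $s/4$ above $\Gamma$. Let $q_s$ be $p(U_s)$ plus the constant for which $q_s(x_s)=q(x_s)$.

The interior estimate for $\xi_{2s}$ gives
$$|q_s-q_{2s}|(x_s)=|p(\xi_{2s})(x_s)-p(\xi_{2s})(x_{2s})|\le C\tau(s)\overline G .$$
Since $U_s-U_{2s}=\xi_{2s}-\xi_s$ vanishes on $\Gamma_s$, Lemma \ref{std}(ii) yields
$$\sup_{Q_{s/2}}\big(|\nabla(U_s-U_{2s})|+|q_s-q_{2s}|\big)\le C\tau(s)\overline G .$$
For $s=\theta r$ we may use $G(2s)\le C_\theta$ in place of $\overline G$. The same lemma and the harmonicity of $q$ then give $|\nabla U_s|+|q_s|\le C_\theta$ on $Q_{s/2}$. Summing with \eqref{tau}, and writing $w=(U_s-\Phi)+\xi_s$, we obtain
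$$s^{-1}\av w_{Q_{s/2}}+|q(x_s)|\le\beta:=C_\theta+C\theta^{1/2}\overline G$$
for all our radii.

By \eqref{nec} and the mean value property, $\av q_{Q_s}\le|q(x_s)|+C\av{\nabla u}_{Q_s}$. Hence \eqref{cacc} gives $G(s)\le C\beta+C\overline G^{3/4}\beta^{1/4}$ for $s\le\theta r/8$. For larger $s$ we have $G(s)\le C_\theta$. Since $G(s')\le CG(s)$ for $s/2\le s'\le s$, Young's inequality leads to
$$\overline G\le C_\theta+C\theta^{1/8}\overline G .$$
For a small universal $\theta$ this gives $\overline G\le C$. The remaining radii are comparable to $\bar k\bar\delta/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\textbf{Case 1.} $\bar k\bar\delta^{1/2}>1$. Then $r\simeq\bar\delta^{1/2}<\bar k\bar\delta$. Lemma \ref{small} applies with $s=\min\{r,s_0\}\simeq r$ and $G_0\le C\cE(z')/r$. It gives $|\nabla u|_{\gamma;\Omega_{s/32}}\le C\cE(z')/r^2$, and hence \eqref{loc1}. If $k\ge1$, then \eqref{loc2} follows from Lemma \ref{std}(i) and the interior estimate. If $k<1$, then $r\simeq1$, and \eqref{loc2} follows from Lemma \ref{small} and the interior estimate.

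\textbf{Case 2.} $\bar k\bar\delta^{1/2}\le1$. Take $s=\min\{\bar k\bar\delta,r,s_0\}\simeq\bar k\bar\delta$. By Lemma \ref{clamp}, $G_0\le C\cE(z')/r$. Since $s/\bar\delta\simeq\bar k\simeq1/r$, Lemma \ref{small} gives \eqref{loc1}. It also gives $|\nabla u|\le C\cE(z')/r$ in $Q_{s/32}$. At the other points of $Q_{r/2}$ over $z'$, the same bound follows from Lemma \ref{clamp} and the interior estimate. As $\bar kr\simeq1$, this proves \eqref{loc2}.
\end{proof}

\section{Proof of Proposition \ref{aver} and estimates at large scales}\label{s4}

We first prove \eqref{en}. The function $(1-\bar v)\Phi$ equals $\varphi$ on $\partial D$ and vanishes in $D_1$. Its energy is at most $C+C\int_{|x'|<R_0}|x'|^2\delta^{-1}dx'\le C$. Hence the energy of $u$ is bounded, and \eqref{korn0} gives $\|w\|_{H^1(\Omega)}\le C$. Extend $w|_\Omega$ by zero outside $D$, and then from $\R^d\setminus D_1$ into $D_1$. Now \eqref{dir} gives $\|\nabla u\|_{L^2(D_1)}\le C$, and \eqref{en} follows.

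From now on sets are centered at $0'$. Let $R\le R_0$ be small and $M\ge2$ large, and assume that
$$M\ell\le R/2 .$$
Then $k\ge1$ and $1/k\le2\ell$. Constants denoted by $C$ do not depend on $R$ or $M$. Put
\begin{gather*}
\Theta=|\nabla\Phi(0)|+R^\gamma+\av{\nabla u}_{Q_{2R}}+R^{-1}\av u_{Q_{2R}},\\
m(r)=\av u_{Q_r}+r\av{\nabla u}_{Q_r}+r\Theta,
\end{gather*}
where $r$ is now a free variable. Note that $|\nabla\Phi|\le C\Theta$ over $|x'|\le2R$. Let $\cR$ be the set of radii $2^{-j}R$ in $[M\ell,R]$, and $r_0=\min\cR$.

Fix a smooth nonincreasing function $\eta$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Let $\eta_r=\eta(|x'|/r)$ near the gap, and $\eta_r=0$ on the rest of $\partial D_1$. By \eqref{weak}, $\cT$ vanishes on constants. Define $F_r\in\R^d$ by
\begin{equation}\label{Fr}
F_r\cdot b=\cT(\eta_r^2b)=-\cT((1-\eta_r^2)b),\qquad b\in\R^d .
\end{equation}
Finally, set
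$$\bA=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu),\qquad\cI_r=\int\frac{\eta_R^2-\eta_r^2}\delta\,dx' .$$

\begin{lemma}\label{ann}
For $\sqrt\ep\le r\le R$ and $r/2\le r'\le r$,
\begin{gather}
\int_{\Omega_r\setminus\Omega_{r/8}}|\nabla u|^2\le Cr^{d-3}m(2r)^2,\label{ann1}\\
\Big|F_r-F_{r'}-\int(\eta_r^2-\eta_{r'}^2)\frac{\bA w}\delta\,dx'\Big|\le Cr^{d-2}m(2r).\label{ann2}
\end{gather}
\end{lemma}

\begin{proof}
On $\Omega_{2r}\setminus\Omega_{r/16}$ we have $\delta\simeq r^2$. Let $w^\flat$ be the reflection of $w|_{D_1}$. By \eqref{ext} and the trace inequality, $\Phi+\bar vw^\flat$ has Dirichlet integral at most $Cr^{d-3}m(2r)^2$ on this set. The difference $W=w-\bar vw^\flat$ vanishes on both faces. For nested annular parts $E\subset E'$ of this set with margins comparable to $r$, Caccioppoli's inequality and \eqref{poin} give
$$\int_E|\nabla W|^2\le Cr^2\int_{E'}|\nabla W|^2+Cr^{d-3}m(2r)^2 .$$
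Iterating $d+1$ times and using \eqref{en} and $m(2r)\ge r^2$, we get \eqref{ann1}.

Let $\chi=\eta_r^2-\eta_{r'}^2$ and $E=\Omega_r\setminus\Omega_{r/8}$. By \eqref{ann1}, $\int_E|\nabla u|\le Cr^{d-1}m(2r)$. Since $\nabla(\chi\bar v)=\chi e_d/\delta+O(1/r)$, for $|b|=1$ we have
$$\cT(\chi b)=\int_E\frac\chi\delta(\bC^0\nabla w,b\otimes e_d)+O(r^{d-2}m(2r)).$$
The terms containing $\partial_dw$ integrate to $\int\chi\delta^{-1}\bA w\cdot b\,dx'$. For $j<d$,
$$\int_E\frac\chi\delta\partial_jw=-\int_E\partial_j\Big(\frac\chi\delta\Big)w-\int\frac\chi\delta\,w\,\partial_jh_1\,dx' .$$
Both terms are bounded by $Cr^{-1}\int_E|\partial_dw|\le Cr^{d-2}m(2r)$. This proves \eqref{ann2}.
\end{proof}

For $r\in\cR$ let $H_r$ solve
$$\dv\Sigma(H_r)=0\text{ in }Q_r,\qquad\Sigma(H_r)n=0\text{ on }\Gamma_r,\qquad H_r=u\text{ on }\partial Q_r\setminus\Gamma_r .$$
With $P_1=(0',\ep)$, define
\begin{gather*}
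v_r=u-H_r,\qquad c_r=H_r(P_1),\qquad g(r)=r\av{\nabla v_r}_{Q_r},\qquad S(r)=\sum_{s\in\cR,\,s\ge r}\frac{g(s)}s,\\
J(r)=k\int_{Q_r}|\nabla v_r|^2+\int_{\Omega_r}\eta_r^2|\nabla u|^2,\qquad N(r)=r^{d-3}m(2r)^2 .
\end{gather*}
By \eqref{weak},
\begin{equation}\label{vr}
k\int_{Q_r}(\Sigma(v_r),e(\zeta))=-\cT(\zeta)\qquad\text{if }\zeta=0\text{ in }D_1\setminus Q_r .
\end{equation}

\begin{lemma}\label{comp}
For $r\in\cR$, with $r<R$ in the first inequality of \eqref{tel},
\begin{gather}
\sup_{Q_{r/2}}|H_r|+r|\nabla H_r|_{\gamma;Q_{r/2}}\le Cm(r),\label{Hr}\\
|c_r-c_{2r}|\le C(g(r)+g(2r)),\qquad\sup_{Q_{r/2}}|\nabla(H_r-H_R)|\le CS(r),\label{tel}\\
\av{\nabla u}_{Q_{2r}}\le C(S(r)+\Theta),\qquad m(2r)\le C(|c_r|+rS(r)+r\Theta),\label{mr}\\
C^{-1}J(r)\le\cT(\eta_r^2(H_r-\Phi))+C(r^2+\ell/r)N(r).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Test the equation of $H_r$ with $v_r$. By \eqref{press}, whose last term vanishes for $H_r$,
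$$\|e^\circ(H_r)\|_{L^2(Q_r)}^2\le C\|\nabla H_r\|_{L^2(Q_r)}\|\nabla u\|_{L^2(Q_r)} .$$
Applying \eqref{korn1} to $v_r$ gives $\av{\nabla H_r}_{Q_r}\le C\av{\nabla u}_{Q_r}$. Then Lemma \ref{std}(i) gives \eqref{Hr}. In particular $|\nabla H_R|\le C\Theta$ on $Q_{R/2}$.

The same lemma, applied to $H_r-H_{2r}=v_{2r}-v_r$, gives
$$\sup_{Q_{r/2}}\big(|H_r-H_{2r}|+r|\nabla(H_r-H_{2r})|\big)\le C(g(r)+g(2r)),$$
and \eqref{tel} follows. If $4r\le R$, we obtain \eqref{mr} by writing $u=H_{4r}+v_{4r}$ on $Q_{2r}$. Otherwise it follows from the definition of $\Theta$.

For \eqref{key}, take $\zeta=v_r$ in \eqref{vr} and use $v_r=w+\Phi-H_r$:
$$k\int_{Q_r}(\Sigma(v_r),e(v_r))+\cT(\eta_r^2w)=\cT(\eta_r^2(H_r-\Phi))-\cT((1-\eta_r^2)v_r).$$
By \eqref{korn0}, \eqref{poin} and \eqref{ann1},
$$\cT(\eta_r^2w)\ge\frac1C\int_{\Omega_r}\eta_r^2|\nabla u|^2-Cr^2N(r).$$
By \eqref{ext}, \eqref{ann1} and the trace inequality,
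$$|\cT((1-\eta_r^2)v_r)|\le CN(r)^{1/2}r^{-1/2}\|\nabla v_r\|_{L^2(Q_r)}\le C\Big(\frac{N(r)J(r)}{kr}\Big)^{1/2}.$$
Now \eqref{korn1} and Young's inequality give \eqref{key}.
\end{proof}

\begin{lemma}\label{high}
Let $d\ge3$, let $M$ exceed a universal constant, and put $c=c_{r_0}$. For $r\in\cR$,
\begin{gather}
m(2r)\le C(|c|+r\Theta),\qquad J(r)\le CN(r)\log(2r/\ell),\label{h1}\\
\av{w-c}_{\Gamma_{r/2}}\le CM^{-1/3}|c|+Cr\Theta.\label{h2}
\end{gather}
If $d=3$, then $\cI_{r_0}\simeq\log(R/r_0)$ and
\begin{equation}\label{h3}
|F_R-\cI_{r_0}\bA c|\le CM^{-1/3}\cI_{r_0}|c|+C_M(|c|+R\Theta).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{STEP 1.} We claim that if $|f|+r|\nabla f|\le1$ on $Q_{r/2}$, then
\begin{equation}\label{cap}
|\cT(\eta_r^2f)|^2\le C(J(r)+N(r))\,r^{d-3}\log(2r/\ell).
\end{equation}
Let $t=1/(16k)\le r/8$. Take a cutoff $\zeta$ in $D_1$ with $\zeta=1$ on $Q_t$, $\zeta=0$ outside $Q_{2t}$ and $|\nabla\zeta|\le Ck$. On $\Gamma$ we have $\eta_r^2f=\zeta f+\eta_r^2(1-\zeta)f$. We estimate the first part through the inclusion and the second through the layer.

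Use \eqref{press} for $v_r$, with $\chi$ supported over $r/4<|x'|<r$. Since $|\cT(\chi e_d)|^2\le CN(r)r^{d-3}$, it gives $k\int_{Q_r}|\Sigma(v_r)|^2\le C(J(r)+N(r))$. By \eqref{vr},
$$|\cT(\zeta f)|^2\le C(J(r)+N(r))k^{3-d},$$
and $k^{3-d}\le Cr^{d-3}$.

Extend the second part into the layer by multiplying its trace by $\bar v$. For $|x'|\ge t$ we have $\delta\ge(\ell+|x'|)^2/C$. Therefore
$$|\cT(\eta_r^2(1-\zeta)f)|^2\le CJ(r)\Big(k^{3-d}+\int_{t<|x'|<r}\frac{dx'}\delta\Big)\le CJ(r)r^{d-3}\log(2r/\ell).$$
This proves \eqref{cap}.

\textbf{STEP 2.} Combining \eqref{key}, \eqref{Hr} and \eqref{cap}, we get the bound for $J(r)$ in \eqref{h1}. Since $g(r)^2\le Cr^{2-d}J(r)/k$, it follows that
$$g(r)\le C(\ell/r)^{1/3}m(2r).$$
Let $X=\max_{\cR}m(2r)/(|c|+r\Theta)$. Summing geometric series and using \eqref{tel},
$$rS(r)+|c_r-c|\le CXM^{-1/3}(|c|+r\Theta).$$
By \eqref{mr}, $X\le C+CM^{-1/3}X$, so $X\le C$ for large $M$. This proves \eqref{h1}. The decomposition $w-c=v_r+(H_r-c_r)+(c_r-c)-\Phi$ then gives \eqref{h2}.

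If $d=3$, then \eqref{cap} and \eqref{h1} give $|F_{r_0}|\le C_M(|c|+r_0\Theta)$. Summing \eqref{ann2} over $\cR\setminus\{r_0\}$, with $r'=r/2$, and inserting \eqref{h2}, we obtain \eqref{h3}.
\end{proof}

In the plane the term $k^{3-d}$ above is too large. Instead we use the balance of forces, which gives the main term in \eqref{key} a favorable sign.

\begin{lemma}\label{two}
Let $d=2$, and let $1/M$ and $R$ be below a universal constant. Put $Z=|F_R|+\Theta$ and $a=\partial_1(H_R-\Phi)(P_1)$. For $r\in\cR$,
\begin{gather}
m(2r)\le CrZ,\qquad J(r)\le CrZ^2,\label{t1}\\
\av{w-c_r-ax_1}_{\Gamma_{r/2}}\le Cr\big(M^{-1/3}+(r/R)^\gamma\big)Z,\label{t2}\\
|F_R-F_r-\cI_r\bA c_r|\le C\Theta+C(M^{-1/3}+R)Z.\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
Set
$$X=\max_{\cR}\frac{m(2r)}r,\qquad Y=\max_\cR\frac{g(r)}r\Big(\frac r\ell\Big)^{1/3},\qquad Z'=Z+M^{-1/3}Y+RX .$$
For $r\le s$ in $\cR$, \eqref{tel} gives $sS(s)+|c_s-c_r|\le CYs(\ell/s)^{1/3}$. Write $w=v_s+(H_s-H_R)+(H_R-\Phi)$ and expand the last term at $P_1$, using \eqref{Hr}. This gives $|a|\le C\Theta$ and
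\begin{equation}\label{t4}
\av{w-c_s-ax_1}_{\Gamma_{s/2}}\le Cs\big(Y(\ell/s)^{1/3}+(s/R)^\gamma\Theta\big).
\end{equation}
Since $\delta(x_1)-\delta(-x_1)=O(|x_1|^{2+\gamma})$ and the cutoffs are even,
\begin{equation}\label{odd}
\Big|\int(\eta_s^2-\eta_{s'}^2)\frac{x_1}\delta\,dx_1\Big|\le Cs^\gamma,\qquad s/2\le s'\le s .
\end{equation}
Summing \eqref{ann2} over the radii $s>r$ in $\cR$, we obtain
\begin{equation}\label{t5}
|F_R-F_r-\cI_r\bA c_r|\le C(\Theta+M^{-1/3}Y+RX).
\end{equation}
For $r<R$ we have $\cI_r\simeq1/r$, and therefore
$$F_r\cdot c_r\le-\frac{|c_r|^2}{Cr}+CZ'|c_r| .$$
This also holds for $r=R$, since $|c_R|\le CR\Theta$.

On $\Gamma_{r/2}$ the function $f=H_r-c_r-\Phi$ satisfies $|f|\le CZ'|x_1|$ and $|\nabla f|\le CZ'$. Multiplying its trace by $\eta_r^2\bar v$, we find $|\cT(\eta_r^2f)|\le CZ'(rJ(r))^{1/2}$. Also $N(r)\le C(|c_r|^2/r+rZ'^2)$ by \eqref{mr}. Since $\cT(\eta_r^2(H_r-\Phi))=F_r\cdot c_r+\cT(\eta_r^2f)$, inequality \eqref{key} yields
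$$J(r)+\frac{|c_r|^2}r\le CrZ'^2+C(R^2+M^{-1})\frac{|c_r|^2}r .$$
Absorbing the last term gives $J(r)\le CrZ'^2$ and $|c_r|\le CrZ'$. Hence $g(r)^2\le CJ(r)/k\le C\ell rZ'^2$, so $Y\le CZ'$. By \eqref{mr}, $X\le CZ'$. For small $1/M$ and $R$ we conclude that $Z'\le2Z$. Now \eqref{t1} follows, and \eqref{t4} and \eqref{t5} give \eqref{t2} and \eqref{t3}.
\end{proof}

Let $|z'|\le R/2$ and $\sigma=\ell+|z'|$. The set $\Omega_{r(z')}(z')$ is covered by boundedly many of the sets $\Omega_{r_0/4}$ and $\Omega_s\setminus\Omega_{s/8}$, $s\in\cR$, with radii comparable to $\sigma$ up to factors depending on $M$. So \eqref{ann1}, \eqref{h1} and \eqref{t1} imply
\begin{equation}\label{Ebound}
\cE(z')\le C_M\begin{cases}\sigma Z,&d=2,\\ |c|+\sigma\Theta,&d\ge3.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition \ref{aver}]
Fix universal $R$ and $M$ for which the preceding lemmas hold. If $\ell$ is bounded below by a universal constant, then \eqref{av1} and \eqref{av2} follow from \eqref{en}. The same is true for \eqref{av1} if $|z'|\ge R/2$, and for \eqref{av2} if $s\ge R/2$. So we may assume that $\ell$ is as small as we wish.

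By \eqref{en} and the second formula in \eqref{Fr}, $\Theta+|F_R|\le C$. For $d\ge3$ and $M$ large, \eqref{h2} with $r=R$ gives $|c|\le C$. For $d=3$, \eqref{h3} then gives $|c|\le C/\cI_{r_0}\le C\rho$. Thus \eqref{Ebound} proves \eqref{av1}.

By \eqref{av1} and \eqref{loc1}, $|\partial_\nu u|\le C\rho\,\ell^{-1}(\ell+|x'|)^{-1}$ on $\Gamma_R$. Take $\zeta=v_s$ in \eqref{vr}. By \eqref{korn1} and the trace inequality,
$$\frac{g(s)}s\le\frac Ck\av{\partial_\nu u}_{\Gamma_s}\le\frac{C\rho}{k\ell^2}\Big(\frac\ell s\Big)^{1/2},\qquad s\in\cR .$$
Hence $S(r)\le C\rho/(k\ell^2)$, and \eqref{av2} follows from \eqref{mr}.
\end{proof}

\section{Proof of Theorem \ref{thm2} (Lower bound)}\label{s5}

We keep the normalization of $\varphi$. Limits are taken along \eqref{seq}, with $R$ and $M$ fixed, unless stated otherwise. Put $F_R^*=\int_{\partial D_1^*}(1-\eta_R^2)\partial_\nu u^*$.

\begin{lemma}\label{limit}
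We have $u\rightharpoonup u^*$ in $H^1(D)$, $u(\cdot+\ep e_d)\to\psi^*$ in $H^1(D_1^*)$, and $F_R\to F_R^*$. If $d=2,3$, then $\psi^*(0)=0$, $\limsup\Theta\le C$, and the limit $F^*=\lim_{R\to0}F_R^*$ exists.
\end{lemma}

\begin{proof}
The minimizer $u^*$ exists and is unique by Korn's inequality for $e^\circ$ in $H_0^1(D)$. By \eqref{en}, a subsequence of $u$ converges weakly to some $\tilde u$, and $\|e^\circ(u)\|_{L^2(D_1)}\to0$. If $K=\infty$, also $\|\dv u\|_{L^2(D_1)}\to0$. So $\tilde u$ is admissible for the limit problem, and by Korn's inequality the convergence in the translated inclusion is strong. Clearly $\tilde u$ solves the Lam\'e system in $\Omega^*$.

Let $\zeta\in H_0^1(D)$ be an admissible variation, equal to $\psi\in\Psi$ in $D_1^*$. By \eqref{poin} with $\ep=0$, $\int|\psi|^2|x'|^{-2}dx'<\infty$. Hence $\psi(0)=0$ if $d\le3$. The same argument, applied to $u^*-\Phi$, gives $\psi^*(0)=0$ if $d\le3$. In every dimension it follows that $\int_{\Omega_s}|\nabla(\bar v\psi)|^2\le C_\psi s$, uniformly in $\ep$. So $\bar v\psi\to\bar v^*\psi$ in $H^1(D)$.

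Testing \eqref{lame} with $\bar v\psi$ and passing to the limit gives
$$\int_{\Omega^*}(\bC^0e(\tilde u),e(\bar v^*\psi))+K\int_{D_1^*}\dv\tilde u\,\dv\psi=0,$$
without the last term if $K=\infty$. Also $\zeta-\bar v^*\psi\in H_0^1(\Omega^*)$, because \eqref{poin} allows us to cut it off near the origin. Thus $\tilde u$ satisfies the Euler--Lagrange equation, and $\tilde u=u^*$. The convergence of $F_R$ follows from the second formula in \eqref{Fr}.

Let $d\le3$. Then $|\psi^*(x)|\le C|x|$, which gives the bound for $\Theta$. The proof of Lemma \ref{ann} applies to $u^*$ with $\ep=0$, and $m(2s)\le Cs$ in this case. On $\partial D_1^*$ the function $\psi^*-\Phi$ is linear in $x'$ up to $O(|x'|^{1+\gamma})$. By \eqref{ann2}, and \eqref{odd} if $d=2$, we get $|F_s^*-F_{s'}^*|\le Cs^\gamma$ for $s/2\le s'\le s$. Hence $F^*$ exists.
\end{proof}

\begin{lemma}\label{onto}
If $d=2$, then $\cB[x_1e_1]\ne0$. If $d\ge3$, then $\cB$ maps onto $\R^d$.
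\end{lemma}

\begin{proof}
For $d=2$ the field $\psi^*$ is rigid, so the first component of $\partial_1(\psi^*-x_1e_1)$ is $-1$.

For $d\ge4$ take $\varphi=\eta(|x|/s)b$ with $b\in\R^d$. The competitor $(1-\bar v^*)\eta(|x|/s)b$ has Dirichlet integral $O(s^{d-3})$. Hence $\psi^*\to0$ and $\cB[\varphi]\to-b$ as $s\to0$. The range of $\cB$ is therefore a dense subspace of $\R^d$, and so equals $\R^d$.

For $d=3$ take a ball $B\supset\overline D$. For smooth $f$, let $U_f$ solve $\dv\bC^0e(U_f)=0$ in $B\setminus\overline{D_1^*}$, with $U_f=0$ on $\partial D_1^*$ and $U_f=f$ on $\partial B$. We claim that every linear functional on $\Psi$ has the form $\psi\mapsto\int_{\partial D_1^*}\partial_\nu U_f\cdot\psi$. Otherwise some $\psi\ne0$ annihilates all these functionals. By Green's formula, the solution with data $\psi$ on $\partial D_1^*$ and $0$ on $\partial B$ then has zero Cauchy data on $\partial B$. It vanishes by unique continuation. So $\psi\in H_0^1(D_1^*)$, and Korn's inequality gives $\psi=0$, a contradiction.

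Choose $f$ representing $\psi\mapsto b\cdot\psi(0)$, and let $\varphi=U_f|_{\partial D}$. Every admissible variation has $\psi(0)=0$. Hence $U_f$, extended by zero to $D_1^*$, is the minimizer $u^*$. Consequently $\cB[\varphi]=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The last assertion is Lemma \ref{onto}. Let $V=\|\nabla u\|_{L^\infty(\Omega)}$. Integration across the layer gives
\begin{equation}\label{across}
|w|\le Cr_0^2V\quad\text{on }\Gamma_{r_0}.
\end{equation}
Outside $\Omega_{R/2}$ we have $|\nabla u|\le C_R$ in the matrix, by Theorem \ref{thm1}. In each case below, $M$ is a sufficiently large universal constant, so that $r_0\simeq\ell$.

\textbf{Case 1.} $d\ge3$. By \eqref{h2} and \eqref{across}, $|c|\le C\ell^2V+C\ell\Theta$. By \eqref{Ebound} and \eqref{loc1}, $\ell^2V\le C|c|+C\ell\Theta+C_R\ell^2$. Since $\ell=o(\rho)$,
\begin{equation}\label{Vc}
\frac{|c|}{C\rho}-o(1)\le\frac{\ell^2V}\rho\le\frac{C|c|}\rho+o(1).
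\end{equation}
If $d\ge4$, pass to the limit in \eqref{h2} with $r$ fixed, and then let $r\to0$. This gives
\begin{equation}\label{c4}
|\psi^*(0)-c|\le CM^{-1/3}|c|+o(1),
\end{equation}
and the assertion follows from \eqref{Vc}.

If $d=3$, then $\cI_{r_0}\to\infty$, and eventually $\rho\,\cI_{r_0}\simeq1$. By \eqref{h3} and Lemma \ref{limit},
$$C^{-1}|F_R^*|-CR-o(1)\le|c|/\rho\le C|F_R^*|+CR+o(1).$$
Insert this in \eqref{Vc}, pass to the limit, and let $R\to0$.

\textbf{Case 2.} $d=2$. Here $\ell^2/\rho=\ell$. Subtracting the rigid displacement $\psi^*$ from $u$ and $\varphi$ leaves $\cB[\varphi]$ unchanged and changes $V$ by $O(1)$. So we may assume $\psi^*=0$. Then $|\cB[\varphi]|\simeq|F^*|+|\nabla\Phi(0)|$, and by Lemma \ref{limit}
$$\Theta':=\Theta-|\nabla\Phi(0)|\to R^\gamma,\qquad Z\to|F_R^*|+|\nabla\Phi(0)|+R^\gamma .$$
By \eqref{Ebound} and \eqref{loc1}, $\ell V\le CZ+C_R\ell$. Passing to the limit and letting $R\to0$ gives the upper bound.

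For the lower bound take $r=r_0$. From \eqref{t2} and \eqref{across},
$$|c_r|/r+|a|\le CrV+C\big(M^{-1/3}+(r/R)^\gamma\big)Z .$$
Moreover $|F_r|\le CrV$. Also $\Theta\le|a|+C\Theta'$, because $|\nabla H_R(P_1)|\le C\av{\nabla u}_{Q_R}$. Combining these with \eqref{t3},
$$Z\le C(rV+\Theta')+C\big(M^{-1/3}+R+(r/R)^\gamma\big)Z .$$
For $M$ large and $R$ small, the last term is eventually absorbed. Thus $Z\le C(\ell V+\Theta')$. Pass to the limit and let $R\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bounds are given by Theorem \ref{thm1}. An infinitesimal rotation solves \eqref{lame}, so both suprema are at least $1/C$. This suffices when $\ell$ is bounded below. It also proves the second assertion for $d=2$, since then $\rho\le(1+k)\ell^2$. If one of the remaining lower bounds failed, the corresponding ratio would tend to zero along a sequence \eqref{seq}. For the first assertion this contradicts Theorem \ref{thm2}.

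For the second, let $d\ge3$. By Lemma \ref{onto} there is a normalized $\varphi$ with $\cB[\varphi]=\beta e_1$, $\beta>0$. Choose $M$ large and then $R$ small. By \eqref{h3} or \eqref{c4}, eventually $c\cdot e_1\ge\beta\rho/C$ and $|c|\le C\beta\rho$, with $C$ independent of $M$. With $s=2r_0$, estimates \eqref{ann2}, \eqref{h1} and \eqref{h2} then give
$$(F_s-F_{s/2})\cdot e_1\ge\beta\rho s^{d-3}/C .$$
So $|\partial_\nu u\cdot e_1|\ge\beta\rho/(Cs^2)$ at some point of $\Gamma_s$.

On the other hand, the tangential part of $\partial_\nu u=k\Sigma(u)n$ does not involve $p(u)$, and $|n\cdot e_1|\le Cs$ on $\Gamma_s$. Together with \eqref{up1}, this gives
$$|\partial_\nu u\cdot e_1|\le Ck\|\nabla u\|_{L^\infty(D_1)}+Cs\rho/\ell^2\quad\text{on }\Gamma_s .$$
Since $s\le4M\ell\to0$, we conclude that $\liminf k\ell^2\rho^{-1}\|\nabla u\|_{L^\infty(D_1)}>0$. This is the required contradiction.
\end{proof}

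\end{document}
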